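\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Hilbert irreducibility for all iterates of a rational function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\varphi$ be any rational function of degree at least $2$ over a number field $K$. We prove that for a density one set of $a\in K$, the fibers $\varphi^{-n}(a)$ are irreducible over $K$ for all $n$ simultaneously. In particular, the eventual stability conjecture of Jones and Levy holds for every map and almost every base point. We also prove that almost all monic integer polynomials $f$ of a given degree $d\ge2$ have only irreducible iterates, and that the primes dividing a non-zero term of any given orbit of such an $f$ have density zero. Odoni had obtained the last statement with an arbitrary $\varepsilon>0$ in place of zero. All results are unconditional.
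\end{abstract}

\section{Introduction}
Let $K$ be a number field with ring of integers $\oo_K$, let $\varphi\in K(X)$ have degree $d\ge 2$, and write $\varphi^n$ for its $n$-th iterate. For $a\in\pp^1(K)$, the fibers $\varphi^{-n}(a)\subset \pp^1(\overline K)$ are the levels of a rooted tree, on which the absolute Galois group of $K$ acts. We write $K_n:=K(\varphi^{-n}(a))$.

\begin{defi}[Stable pair]
The pair $(\varphi,a)$ is \emph{stable} over $K$ if, for every $n$, the fiber $\varphi^{-n}(a)$ consists of $d^n$ points forming a single Galois orbit. It is \emph{eventually stable} if the number of orbits, counted with multiplicity, is bounded. A polynomial $f$ is \emph{stable} if $(f,0)$ is, i.e.\ if all $f^n$ are irreducible.
\end{defi}

For a fixed $n$, Hilbert's irreducibility theorem gives transitivity on the $n$-th level for most $a$. It gives no information on stability, because an intersection of infinitely many Hilbert sets can be empty. The same difficulty affects the main arithmetic application of the fields $K_n$, which concerns the sets
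$$\mathcal P(\varphi,a,b):=\{\fp \mid \varphi^n(b)\equiv a \bmod \fp \text{ for some } n\ge 0 \text{ with } \varphi^n(b)\ne a\},\qquad b\in \pp^1(K).$$
For $a=0$ and $\varphi$ a polynomial, these are the prime divisors of the orbit of $b$. Each finite level gives an upper bound for the density of this set, but showing in this way that the density is zero requires infinitely many levels.

\section{Background on stability and statement of the Main Theorem}
The subject goes back to Odoni \cite{Odoni}. He showed that the $n$-th iterate of the generic monic polynomial of degree $d$ has the $n$-fold wreath power of $S_d$ as its Galois group, and deduced the following.

\begin{thm}[Odoni]\label{odoni}
Let $d\ge 2$ and $\varepsilon>0$. For a density one set of monic $f\in\zz[X]$ of degree $d$, the upper density of $\mathcal P(f,0,b)$ is less than $\varepsilon$ for every $b\in\zz$.
\end{thm}

Results of this type for a fixed map and a varying base point, again with an $\varepsilon$, are given in \cite{JKMT} and \cite{KNR}. Density zero was proved by Jones \cite{Jones} for certain families of quadratic polynomials. It also holds for the specially constructed polynomials with maximal Galois groups in \cite{Looper,BJ,Kadets,Specter}. The natural question left by Theorem \ref{odoni} is whether density zero holds for almost all $f$.

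Stability is a more basic question. Almost all quadratic polynomials over $\zz$ are stable \cite{ALOS}. In higher degree, Eisenstein polynomials are stable \cite{Odoni}, but their proportion tends to $0$ as $d$ grows. Jones and Levy \cite{JL} conjectured that $(\varphi,a)$ is eventually stable whenever $a$ is not periodic. Their criteria, like Eisenstein's, rest on total ramification of the reduced map at some prime. For a general rational function there is no such prime, and we know of no earlier result providing even one stable base point for every $\varphi$.

We show that there is a version of Hilbert's theorem for the whole tree at once, with no hypothesis on $\varphi$.

\begin{thm}[Main Theorem]\label{main}
Let $\varphi\in K(X)$ have degree $d\ge2$, and let $F|K(u)$ be a finite Galois extension with group $\Gamma$. Then for almost all $(a_1,a_2)\in\oo_K^2$, the point $a=a_1/a_2$ has the following properties.
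\begin{itemize}
\item[a)] The pair $(\varphi,a)$ is stable over $K$.
\item[b)] For every $n\ge0$ and every $\beta\in\varphi^{-n}(a)$, the specialization of $F$ at $u\mapsto\beta$ has Galois group $\Gamma$ over $K(\beta)$.
\end{itemize}
If $\varphi$ is a polynomial, the same holds for almost all $a\in\oo_K$.
\end{thm}

The meaning of ``almost all'' is fixed in Definition \ref{density}. It implies density $1$ with respect to height. The proof works in families, and this settles the question left by Theorem \ref{odoni}.

\begin{thm}\label{random}
Let $d\ge2$. Almost all monic $f\in\oo_K[X]$ of degree $d$ have the following properties, where the base point is $a=0$.
\begin{itemize}
\item[a)] All iterates of $f$ are irreducible over $K$.
\item[b)] If $d\ge3$, then $\Gal(K_{n+1}|K_n)$ contains $(A_d)^{d^n}$ for every $n\ge 0$.
\item[c)] For every $b\in K$, the set $\mathcal P(f,0,b)$ has natural density zero.
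\end{itemize}
\end{thm}

Theorem \ref{random} is proved in Section \ref{application}, together with an analog for a fixed map.

\begin{remark}
The following example shows how a single prime can deal with infinitely many levels. Let $f\in\zz[X]$ be an irreducible monic cubic with $f\equiv X^3+X \bmod 4$. Then $f^n(1)\equiv2\bmod 4$ for all $n\ge1$. So $f^n$ has a root $\beta$ in a totally ramified extension of $\qq_2$ which reduces to $1\in\ff_2$ (Lemma \ref{eisenstein}). The polynomial $f(X)-\beta$ reduces to $X^3+X+1$, and is therefore irreducible over $\qq(\beta)$. By induction, $f$ is stable.

The point is that $1$ is preperiodic modulo $4$, so that its residue class reappears on every level. In general we will find suitable preperiodic points in characteristic zero, and use Chebotarev's theorem to make them available at many primes.
\end{remark}

\section{Auxiliary results}
\subsection{Residue classes and density}
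\begin{defi}\label{density}
A property holds for \emph{almost all} $x\in\oo_K^r$ if, for every $\varepsilon>0$, there is a non-zero ideal $\mathfrak n$ and a set of residue classes in $(\oo_K/\mathfrak n)^r$, of proportion at least $1-\varepsilon$, such that every $x$ in these classes has the property. Monic polynomials are identified with their coefficient vectors.
\end{defi}

Residue classes are equidistributed in large boxes with respect to an integral basis, so such a property holds on a set of density $1$. If each of finitely many properties holds for almost all $x$, then so does their conjunction.

\begin{lemma}\label{crt}
For each prime $\fp$ of $K$, let $\Omega_\fp\subset(\oo_K/\fp^2)^r$ be a subset of proportion $\omega_\fp$. If $\sum_\fp\omega_\fp=\infty$, then almost all $x\in\oo_K^r$ reduce into $\Omega_\fp$ for at least one $\fp$.
\end{lemma}
\begin{proof}
By the Chinese remainder theorem, the classes avoiding $\Omega_\fp$ for all $\fp$ of norm at most $N$ have proportion $\prod_{N\fp\le N}(1-\omega_\fp)$. This tends to $0$.
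\end{proof}

In particular, almost all $x$ lie outside any given hypersurface.

\subsection{Frobenius classes}
Let $V\to U$ be a finite \'etale Galois cover of schemes with group $\Gamma$. A point $z\in U(L)$ over a field $L$ determines, up to conjugation, a homomorphism $\rho_z$ from the absolute Galois group of $L$ to $\Gamma$. Enlarging $L$ can only shrink its image. If $L$ is finite, the image of the Frobenius automorphism defines the \emph{Frobenius class} of $z$. If $L$ is a $p$-adic field and $z\in U(\oo_L)$, then the image of $\rho_z$ meets the Frobenius class of the reduction of $z$.

We use two forms of Chebotarev's theorem, see \cite[Section 6.4]{FJ} and \cite[Theorem 7]{Serre}.

\begin{thm}\label{cheb}
Let $V\to U$ be as above, and let $C$ be a conjugacy class of $\Gamma$.
\begin{itemize}
\item[a)] If $U$ and $V$ are smooth geometrically connected curves over a finite field $\kappa_0$, then for every sufficiently large finite field $\kappa\supset\kappa_0$, some point of $U(\kappa)$ has Frobenius class $C$.
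\item[b)] If $U$ and $V$ are normal, integral and of finite type over $\zz$, of dimension $e\ge1$, then the closed points $z$ with Frobenius class $C$ have Dirichlet density $|C|/|\Gamma|$. In particular, the sum of $|\kappa(z)|^{-e}$ over these points diverges.
\end{itemize}
\end{thm}

We also use Jordan's lemma: a subgroup of a finite group $\Gamma$ which meets every conjugacy class equals $\Gamma$. Combining these facts is a well-known way to prove Hilbert's theorem, see e.g.\ \cite{Ekedahl}.

\subsection{Residue discs}
Let $L$ be a finite extension of $\qq_p$, with maximal ideal $\mathfrak m$. Let $\psi\in L(X)$ be non-constant with \emph{good reduction}, i.e.\ given by two binary forms over $\oo_L$ whose resultant is a unit. By a \emph{coordinate at} $z\in\pp^1(L)$ we mean an element of $\mathrm{PGL}_2(\oo_L)$ sending $z$ to $0$. If $\psi(z)\equiv z'\bmod \mathfrak m$, then in coordinates at $z$ and $z'$, the map $\psi$ is given on the residue disc of $z$ by a series in $\oo_L[[X]]$. This series has constant term in $\mathfrak m$ and non-constant reduction.

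\begin{lemma}\label{eisenstein}
Let $h\in\oo_L[[X]]$ have non-zero reduction, and assume that $h(0)$ is a uniformizer of $L$. Then $h$ has a zero in the maximal ideal of a finite totally ramified extension of $L$.
\end{lemma}
\begin{proof}
By the Weierstrass preparation theorem, $h$ is a unit times a distinguished polynomial. The constant term of this polynomial is a uniformizer, so it is an Eisenstein polynomial.
\end{proof}

\section{Proof of the Main Theorem}
Every point over a finite field is preperiodic. We first show that it can be lifted to a preperiodic point \emph{without enlarging its residue field}. The periodic points used in Case 2 below are familiar from $p$-adic dynamics, cf.\ \cite{Lubin,RL}.

\begin{lemma}\label{lift}
Let $p>\max\{d,3\}$, let $L_0|\qq_p$ be finite and unramified, and let $\varphi\in L_0(X)$ have degree $d\ge2$ and good reduction $\bar\varphi$. Then the residue field of $L_0$ has a finite extension $\kappa_1$ with the following property. For every finite field $\kappa\supset\kappa_1$, every $\bar w\in\pp^1(\kappa)$ is the reduction of a preperiodic point of $\varphi$ which is defined over a finite extension of $L_0$ with residue field $\kappa$.
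\end{lemma}
\begin{proof}
For $j\ge 0$ and $m\ge1$, the equation $\varphi^{j+m}(x)=\varphi^j(x)$ is given by a binary form with non-zero reduction. Each zero of the reduction lifts to a zero of the form. So every point over a finite field has some preperiodic lift. As $p>d$, the map $\bar\varphi$ has finitely many critical points. Choose a preperiodic lift of each of them. Let $L_1|L_0$ be a finite extension over which these lifts are defined, and let $\kappa_1$ be its residue field.

Now let $\kappa$ and $\bar w$ be given, and let $L|L_0$ be the unramified extension with residue field $\kappa$.

\emph{Case 1: The forward orbit of $\bar w$ contains a critical point.} Let $j\ge0$ be minimal such that $\bar\varphi^j(\bar w)$ is critical, and let $z$ be the chosen lift of this point. Then $\bar\varphi^j$ is unramified at $\bar w$. By Hensel's lemma, $\bar w$ has a lift $w\in\pp^1(LL_1)$ with $\varphi^j(w)=z$. The residue field of $LL_1$ is $\kappa$.

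\emph{Case 2: The orbit contains no critical point.} Choose $j$ such that $\bar z:=\bar\varphi^j(\bar w)$ is periodic. By Hensel's lemma again, it suffices to lift $\bar z$ to a periodic point over a totally ramified extension of $L$. The multiplier of $\bar z$ lies in $\kappa^\times$, so some iterate $\bar\varphi^m$ fixes $\bar z$ with derivative $1$. In a coordinate at a lift of $\bar z$ to $\pp^1(L)$, the map $\varphi^m$ becomes
$$g(X)=b+\lambda X+c_2X^2+\dots\in\oo_L[[X]],\qquad b\equiv0,\quad \lambda\equiv1 \pmod p.$$
If $b=0$, we are done. Otherwise put $h(X):=g(bX)/b$. Then
$$h(X)\equiv X+1+p\,e(X) \pmod{p^2},\qquad e(X):=\tfrac{\lambda-1}{p}X+\tfrac{bc_2}{p}X^2 .$$
The iterates of $h$ therefore satisfy $h^i(0)\equiv i\bmod p$, and
$$h^p(0)\equiv p+p\sum_{i=0}^{p-1}e(i)\equiv p\pmod{p^2},$$
because $\sum i$ and $\sum i^2$ are divisible by $p$ for $p\ge5$.

The series $g(X)-X$ divides each $g^i(g(X))-g^i(X)$ in $\oo_L[[X]]$, and hence divides $g^p(X)-X$. The quotient has constant term $g^p(0)/b=h^p(0)$, which is a uniformizer of $L$. Its reduction is non-zero, since $\bar\varphi^{mp}$ is not the identity. Lemma \ref{eisenstein} now gives the required periodic point.
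\end{proof}

For the sake of Theorem \ref{random}, we allow $\varphi$ to depend on parameters. Let $t=(t_1,\dots,t_s)$ be independent transcendentals, where $s\ge 0$, and put $k:=K(t)$. Let $\varphi\in k(X)$ have degree $d\ge2$. Let $F|k(u)$ be a finite Galois extension with group $\Gamma$, \emph{regular over $k$ and containing the solutions of $\varphi(x)=u$}.

Choose a primitive element of $F|k(u)$ whose minimal polynomial $P$ lies in $\oo_K[t,u][Y]$, and let $\Delta(t,u)$ be its discriminant. Then choose $0\ne\delta\in\oo_K[t]$ such that, over $R:=\oo_K[t,1/\delta]$:
\begin{itemize}
\item $\varphi$ is given by two binary forms whose resultant is a unit;
\item the discriminant of $K$ and the leading coefficient of $\Delta$ in $u$ are units;
\item $P$ is absolutely irreducible, as a polynomial in $u$ and $Y$, modulo every prime ideal of $R$.
\end{itemize}
The last condition can be met by regularity and the Bertini--Noether theorem \cite[Section 9.4]{FJ}. The equation $P=0$ defines a finite \'etale Galois cover $V$ of $U:=\Spec R[u,1/\Delta]$ with group $\Gamma$.

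Suppose that $F$ contains a solution $x$ of $\varphi^r(x)=u$. The preimage of $U$ under $\varphi^r:\pp^1_R\to\pp^1_R$ is the normalization of $U$ in $k(x)$, so it is a quotient of $V$. Writing $\varphi_\tau$ for the specialization of $\varphi$ at $t\mapsto\tau$, we obtain:
\begin{itemize}
\item[$(*)$] If $(\tau,\beta)\in U(L)$, then $\varphi_\tau^{-r}(\beta)$ has $d^r$ points. The absolute Galois group of $L$ acts on them through $\rho_{(\tau,\beta)}$, as $\Gamma$ acts on the conjugates of $x$.
\end{itemize}

The next lemma uses preperiodic points in the way in which torsion points are used by Zannier \cite{Zannier}, namely to carry information from one prime to others.

\begin{lemma}\label{preper}
For every conjugacy class $C$ of $\Gamma$, there is a preperiodic point $w\in\overline k$ of $\varphi$ with $\Delta(t,w)\ne0$, such that the image of $\rho_{(t,w)}:\Gal(\overline k|k(w))\to\Gamma$ meets $C$.
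\end{lemma}
\begin{proof}
Choose a homomorphism from $R$ onto a finite field $\kappa_0$ of characteristic $p>\max\{d,3\}$. Let $L_0|\qq_p$ be unramified with residue field $\kappa_0$. As $p$ is unramified in $K$, our homomorphism lifts to $R\to\oo_{L_0}$. Residue discs are uncountable, so the images of the $t_i$ can be chosen algebraically independent. This embeds $k$ into $L_0$, and $\varphi$ has good reduction.

The fiber of $V$ over $\kappa_0$ is geometrically connected. By Theorem \ref{cheb}a), there is a finite field $\kappa\supset\kappa_1$ and a point $\bar w\in\kappa$ of the corresponding fiber of $U$ with Frobenius class $C$. Let $w$ be a preperiodic lift as in Lemma \ref{lift}, defined over a field $L$ with residue field $\kappa$. Then $(t,w)\in U(\oo_L)$, so the image of the absolute Galois group of $L$ meets $C$. Being preperiodic, $w$ is algebraic over $k$. Since $k(w)\subset L$, the assertion follows.
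\end{proof}

\begin{prop}\label{family}
Keep the above notation, and let $\oo$ be the ring of integers of a subfield of $K$. For almost all $(\tau,a_1,a_2)\in\oo^{s+2}$, the following holds with $a=a_1/a_2$. We have $\delta(\tau)\ne0$, and $(\varphi_\tau,a)$ is stable over $K$. Moreover, for all $n\ge 0$ and $\beta\in\varphi_\tau^{-n}(a)$, the point $(\tau,\beta)$ lies in $U(K(\beta))$ and $\rho_{(\tau,\beta)}$ is surjective.

If $\varphi\in k[X]$, the same holds for almost all $(\tau,a)\in\oo^{s+1}$.
\end{prop}
\begin{proof}
\emph{Step 1: Finitely many local conditions.} For each class $C$, fix $w=w_C$ as in Lemma \ref{preper}. Since $w$ is preperiodic, there is an $\ell_C$ such that its forward orbit consists of the points $\varphi^i(w)$ with $0\le i<\ell_C$. Choose a non-zero multiple $\delta'\in\oo_K[t]$ of $\delta$ such that $R_C:=\oo_K[t,1/\delta'][w]$ is finite \'etale over $\oo_K[t,1/\delta']$ and $\Delta(t,w)$ is a unit in $R_C$. Thus $(t,w)\in U(R_C)$.

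For $0\le i<\ell_C$, a \emph{$(C,i)$-certificate} for $(\tau,a)$ is a ring homomorphism $\iota:R_C\to\zz_p$, for some prime $p$, such that
\begin{itemize}
\item[(1)] $\iota(t)=\iota(\tau)$;
\item[(2)] the reduction of $(\iota(t),\iota(w))$ in $U(\ff_p)$ has Frobenius class $C$;
\item[(3)] $\iota(a)$ and $\iota(\varphi^i(w))$ agree in $\pp^1(\zz/p\zz)$, but not in $\pp^1(\zz/p^2\zz)$.
\end{itemize}
Here $\iota$ also denotes the induced embedding $K\to\qq_p$.

\emph{Step 2: Almost all $(\tau,a)$ have a certificate for every $(C,i)$.} There are finitely many pairs $(C,i)$, so we may fix one. Pull $V$ back to $\Spec R_C$, which is normal and integral of dimension $s+1$. The Galois group of a connected component is the image of $\rho_{(t,w)}$, which meets $C$. By Theorem \ref{cheb}b), the sum of $|\kappa(z)|^{-s-1}$ over the closed points $z$ of $\Spec R_C$ with Frobenius class $C$ diverges. There are $O(q^s)$ closed points with residue field $\ff_q$. Hence the points whose residue field is not a prime field contribute a finite amount.

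A homomorphism $R_C\to\ff_p$ determines an unramified prime $\fp$ of $\oo$ of norm $p$, and a point $\bar\tau\in(\oo/\fp)^s$. Each pair $(\fp,\bar\tau)$ arises a bounded number of times. Let $\Theta_\fp$ be the set of $\bar\tau$ arising from homomorphisms with Frobenius class $C$. We have shown that
\begin{equation}\label{diverge}
\sum_\fp \frac{|\Theta_\fp|}{(N\fp)^{s+1}}=\infty .
\end{equation}
For each $\bar\tau\in\Theta_\fp$, fix one such homomorphism. By \'etaleness, for each $\tau\in\oo^s$ reducing to $\bar\tau$, it lifts uniquely to a homomorphism $\iota$ satisfying (1) and (2). Modulo $p^2$, this lift depends only on $\tau \bmod \fp^2$.

Given $\tau\bmod\fp^2$, consider the pairs $(a_1,a_2)\bmod \fp^2$ which are non-zero modulo $\fp$ and satisfy (3). Their proportion is $(p-1)^2/p^3\ge1/(4p)$. If $\varphi$ is a polynomial, then $\iota(\varphi^i(w))\in\zz_p$, and (3) holds for a proportion $(p-1)/p^2\ge 1/(2p)$ of the classes $a\bmod \fp^2$. In both cases, the claim follows from \eqref{diverge} and Lemma \ref{crt}.

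\emph{Step 3: Certificates imply the assertion.} Suppose that $(\tau,a)$ has a certificate for every $(C,i)$. Then $\delta(\tau)\ne0$ by (1). We argue by induction on $n$. Assume that $\varphi_\tau^{-n}(a)$ is a single Galois orbit of size $d^n$, as is the case for $n=0$, and let $\beta$ be one of its points.

Given $C$, choose $i<\ell_C$ with $\varphi^n(w_C)=\varphi^i(w_C)$. Let $\iota$ be a $(C,i)$-certificate, use it to regard $K$ as a subfield of $\qq_p$, and put $\omega:=\iota(w_C)$. In coordinates at $\omega$ and at $\varphi_\tau^n(\omega)$, the map $\varphi_\tau^n$ is a series $\psi\in X\zz_p[[X]]$ with non-zero reduction. By (3), the coordinate $y$ of $a$ is a uniformizer of $\qq_p$. Lemma \ref{eisenstein}, applied to $\psi-y$, yields a point $\beta'\in\varphi_\tau^{-n}(a)$ which lies in a totally ramified extension $L|\qq_p$ and has the same reduction as $\omega$. So $(\tau,\beta')\in U(\oo_L)$. As $L$ has residue field $\ff_p$, the Frobenius class of the reduction is still $C$.

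By the inductive hypothesis, there is a $K$-embedding $K(\beta)\to L$ with $\beta\mapsto\beta'$. Therefore $(\tau,\beta)\in U(K(\beta))$, and the image of $\rho_{(\tau,\beta)}$ meets $C$. This holds for every $C$, so $\rho_{(\tau,\beta)}$ is surjective by Jordan's lemma. By $(*)$ with $r=1$, the fiber $\varphi_\tau^{-1}(\beta)$ is a single orbit of size $d$ over $K(\beta)$. Hence $\varphi_\tau^{-n-1}(a)$ is a single orbit of size $d^{n+1}$ over $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\hat F$ be the compositum of $F$ with the splitting field of $\varphi(X)-u$, and let $K':=\hat F\cap\overline K$. Apply Proposition \ref{family} with $s=0$ to the regular extension $\hat F|K'(u)$ and to the subfield $K\subset K'$. For almost all $a$, the pair $(\varphi,a)$ is then stable over $K'$, and a fortiori over $K$. In particular $[K'(\beta):K(\beta)]=[K':K]$ for every $\beta\in\varphi^{-n}(a)$. Moreover, the residue field of $\hat F$ above $u\mapsto\beta$ has degree $[\hat F:K'(u)]$ over $K'(\beta)$. So the place of $K(u)$ defined by $\beta$ is inert in $\hat F$, and hence in $F$. This is b).
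\end{proof}

\section{An application: Galois groups of iterates and prime divisors of orbits}\label{application}
Let $(\varphi,a)$ be stable. We write $T_n:=\varphi^{-n}(a)$, and call the preimages of a vertex its \emph{children}. Put $G_n:=\Gal(K_n|K)$, $G:=\varprojlim G_n$ and
$$M_n:=\Gal(K_{n+1}|K_n)\le (S_d)^{T_n}.$$
Let $W:=S_d\wr S_d$, with base group $(S_d)^d$. The stabilizer of a vertex $v$ acts on $\varphi^{-2}(v)$ through a homomorphism $\pi_v$ to $W$. We call $(\varphi,a)$ \emph{locally full} if it is stable and every $\pi_v$ is surjective.

\begin{lemma}\label{normal}
Let $d\ge3$, and let $Q$ be a normal subgroup of $W$.
\begin{itemize}
\item[a)] If the image of $Q$ in the top group $S_d$ contains $A_d$, then $Q$ contains $A_d\wr A_d$, as well as the group $E$ of base elements with an even number of odd entries.
\item[b)] If $Q$ contains a base element one of whose entries is a $3$-cycle, then $Q\supset(A_d)^d$.
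\end{itemize}
\end{lemma}
\begin{proof}
a) For $i\ne j$, some $g\in Q$ moves the $i$-th factor to the $j$-th. Commutators of $g$ with elements of the $i$-th factor have an arbitrary $i$-th entry, a $j$-th entry of the same sign, and no other non-trivial entry. A second commutator with the $i$-th factor gives $A_d$ in that factor. It follows that $E\subset Q$. Finally $W/E\cong C_2\times S_d$, and the squares in $Q/E$ include all $3$-cycles.

b) The commutator with a suitable transposition in the factor concerned is a $3$-cycle in that factor alone. Its conjugates generate $(A_d)^d$.
\end{proof}

For monodromy groups of compositions of polynomials, a conclusion like the following was obtained in degrees $d\ge 5$ by K\"onig, Neftin and Rosenberg \cite{KNR}.

\begin{prop}\label{kernel}
If $d\ge3$ and $(\varphi,a)$ is locally full, then $M_n\supset(A_d)^{T_n}$ for all $n\ge0$.
\end{prop}
\begin{proof}
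This is clear for $n=0$. Let $n\ge1$, and assume that $M_{n-1}\supset (A_d)^{T_{n-1}}$. Let $N$ be the preimage of $(A_d)^{T_{n-1}}$ in $G_{n+1}$, and put $M:=M_n\cap(A_d)^{T_n}$. Both are normal subgroups of $G_{n+1}$. Fix $v\in T_{n-1}$. We first show that
\begin{equation}\label{block}
\pi_v(M)=(A_d)^d .
\end{equation}
Let $3^r$ be the largest power of $3$ not exceeding $d$. It is the exact power of $3$ in the exponent $e$ of $A_d$. By Lemma \ref{normal}a), there is a $g\in N$ such that $\pi_v(g)$ is the product of a $3$-cycle in the first factor with a $3^r$-cycle of the top group moving that factor. Then $g^e\in M_n$, and the first entry of $\pi_v(g^e)$ is a $3$-cycle. So $\pi_v(M_n)\supset(A_d)^d$ by Lemma \ref{normal}b). As $M$ contains all squares of elements of $M_n$, we obtain \eqref{block}.

Let $d\ge5$. By \eqref{block}, $M$ is a subdirect product of copies of the non-abelian simple group $A_d$. By Scott's lemma \cite[p.~328]{Scott}, it is a direct product of diagonal subgroups, indexed by the parts of a partition of $T_n$. This partition is $G_n$-invariant, and by \eqref{block} no part contains two siblings. Suppose that a part contains two vertices $x,x'$ with different parents. Some element of $(A_d)^{T_{n-1}}$ fixes $x'$ and moves $x$ to a sibling, which must then lie in the same part. This is a contradiction, so all parts are singletons and $M=(A_d)^{T_n}$.

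Now let $d\in\{3,4\}$, and let $D:=[A_d,A_d]$, so that $A_d/D\cong\ff_3$. Let $\overline M$ be the image of $M$ in $\ff_3^{T_n}$. It is a $G_{n+1}$-submodule. An element fixing $x\in T_n$ acts on the $x$-coordinate by the sign of its permutation of the children of $x$. Choose $g\in N$ which induces a $3$-cycle on the children of $v$ and fixes the rest of $T_n$. Then $g^2$ acts trivially on all coordinates other than the children of $v$. By \eqref{block}, $(g^2-1)\overline M$ contains a vector $y\ne0$, and $y$ is supported on the children of $v$.

Let $y_x\ne0$, and choose $h$ fixing $v$ such that $\pi_v(h)$ is a transposition in the factor of $x$. Then $y-hy$ has support $\{x\}$. Transitivity gives $\overline M=\ff_3^{T_n}$, which settles the case $d=3$.

For $d=4$, the group $M\cap D^{T_n}$ contains $[M,M]\ne1$. The factors of $D^{T_n}$ are irreducible and pairwise non-isomorphic as modules for $\overline M=\ff_3^{T_n}$. So $M$ contains one of them, and by transitivity all of them.
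\end{proof}

Give $G$ its Haar probability measure, and let $X_n(\sigma)$ be the number of fixed points of $\sigma$ on $T_n$. The probabilities $\theta_n:=\Pr(X_n\ge1)$ are non-increasing. The following standard observation is the basis of Theorem \ref{odoni}.

\begin{lemma}\label{primes}
If $\theta_n\to0$, then $\mathcal P(\varphi,a,b)$ has density zero for every $b\in\pp^1(K)$.
\end{lemma}
\begin{proof}
Fix $n$. For all but finitely many $\fp\in\mathcal P(\varphi,a,b)$, we have $\varphi^m(b)\equiv a \bmod\fp$ with some $m\ge n$. After discarding finitely many more primes, $\varphi$ has good reduction, $\fp$ is unramified in $K_n$, and the points of $T_n$ have distinct reductions. One of these reductions is the rational point $\varphi^{m-n}(b)\bmod\fp$. So the Frobenius at $\fp$ has a fixed point on $T_n$, and by Chebotarev's theorem the upper density is at most $\theta_n$.
\end{proof}

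We now apply the martingale method of Jones \cite{Jones}.

\begin{prop}\label{fpp}
If $d\ge3$ and $(\varphi,a)$ is locally full, then $\theta_n\to0$.
\end{prop}
\begin{proof}
As $A_d$ is transitive, the elements of either coset of $A_d$ in $S_d$ have one fixed point on average. By Proposition \ref{kernel}, $(X_n)$ is therefore a non-negative martingale. It is integer-valued and converges almost surely, so $\Pr(X_{n+2}\ne X_n)\to0$.

Let $B_n\subset G_{n+2}$ be the set of elements which fix some $x\in T_{n+1}$ and induce an even permutation on its children. Let $N:=\Gal(K_{n+2}|K_n)$, and suppose that $\sigma\in G_{n+2}$ fixes $v\in T_n$. Lemma \ref{normal}a) applies to $\pi_v(N)$. Multiplying $\sigma$ by an element of $N$, we can therefore make it fix a child $x$ of $v$. Using $E$, we can then make its permutation of the children of $x$ even. These conditions depend only on the image under $\pi_v$, so at least a proportion $1/|W|$ of the coset $\sigma N$ lies in $B_n$. Hence $\Pr(B_n)\ge\theta_n/|W|$.

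The set $B_n$ is a union of cosets of $(A_d)^{T_{n+1}}$. On each of them fix a vertex $x$ as above, and divide the coset further into cosets of the factor $A_d$ at $x$. On each of these smaller cosets, $X_n$ is constant and $X_{n+2}$ is not. Thus
$$\Pr(X_{n+2}\ne X_n)\ \ge\ \frac{\Pr(B_n)}{|A_d|}\ \ge\ \frac{\theta_n}{|W|\,|A_d|},$$
and the assertion follows.
\end{proof}

\begin{cor}\label{fixedmap}
Let $\varphi\in K(X)$ have degree $d\ge3$, and assume that $\varphi^2(X)-u$ has Galois group $S_d\wr S_d$ over $K(u)$. Then for almost all $a$, in the sense of Theorem \ref{main}, we have $\Gal(K_{n+1}|K_n)\supset(A_d)^{d^n}$ for all $n$, and $\mathcal P(\varphi,a,b)$ has density zero for every $b\in\pp^1(K)$.
\end{cor}
\begin{proof}
Apply Theorem \ref{main} to the splitting field of $\varphi^2(X)-u$. It shows that $(\varphi,a)$ is locally full for almost all $a$. Now use Propositions \ref{kernel} and \ref{fpp} and Lemma \ref{primes}.
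\end{proof}

Degree $2$ needs a separate argument, which uses ramification. Its first step is the kind of reduction argument used in \cite{ALOS}, and its second step is in the spirit of \cite{BIJ}.

\begin{lemma}\label{quadratic}
For almost all monic quadratic $f\in\oo_K[X]$, the pair $(f,0)$ is stable and $\theta_n\to0$.
\end{lemma}
\begin{proof}
\emph{Step 1.} Let $\psi:=X^2-2$, and let $\fp$ be an odd prime of norm $q$. There are $q/4+O(1)$ elements $e\in\ff_q$ such that $2+e$ and $2-e$ are non-squares. For these $e$, every $\psi^n-e$ is irreducible over $\ff_q$. This is clear for $n=1$. If it holds for $n$, and $\beta$ is a root, then $\beta+2$ has norm $\psi^n(-2)-e=2-e$, so it is a non-square in $\ff_q(\beta)$.

By Lemma \ref{crt}, almost all $f$ are congruent to $\psi(X+e)-e$ modulo some $\fp$, with such an $e$. Then $f$ is stable, and a Frobenius element $\gamma$ at $\fp$ acts on every $T_n$ as a $2^n$-cycle.

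\emph{Step 2.} Write $f=(X-c)^2+v$. If $c$ is preperiodic, then $v-c$ is an algebraic integer with all conjugates of absolute value at most $2$. This confines $f$ to a hypersurface, so we may assume that $c$ has an infinite orbit.

The field $K_{n+1}$ is generated over $K_n$ by the $\sqrt{\beta-v}$ with $\beta\in T_n$. For $n\ge1$, their product is a square root of $f^{n+1}(c)\ne0$. Suppose that only finitely many primes ramify in $\bigcup_n K_n$. Then the $f^n(c)$ lie in finitely many square classes of $K$. So some curve $\alpha Y^2=f^3(X)$ of genus $3$ has infinitely many $K$-points, contrary to Faltings' theorem. Hence infinitely many primes ramify.

\emph{Step 3.} Fix $r\ge1$. Let $\fp$ be an odd prime which is unramified in $K_n$ and ramified in $K_{n+1}$, with $n\ge r$, and such that $f^i(c)\not\equiv c\bmod\fp$ for $1\le i\le r$. By Step 2, such primes exist for infinitely many $n$. Let $y\in M_n\subset\ff_2^{T_n}$ be a non-trivial inertia element at a prime $\mathfrak P$ above $\fp$. Every $\beta$ in the support of $y$ is congruent to $v=f(c)$ modulo $\mathfrak P$.

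Call the fibers of $f^r:T_n\to T_{n-r}$ \emph{blocks}. Suppose that two distinct points $\beta,\beta'$ of the support lie in one block. Then for some $0\le i<r$, the points $f^i(\beta)$ and $f^i(\beta')$ are distinct and have the same image, so their sum is $2c$. This gives $f^{i+1}(c)\equiv c$, which was excluded. So the support of $y$ meets each block at most once.

Using $\gamma$, identify $\ff_2^{T_n}$ with $\ff_2[Z]/(Z-1)^{2^n}$. Then $M_n$ is an ideal, and summation over blocks is reduction modulo $(Z-1)^{2^{n-r}}$. The element $y$ is not in the kernel of this map. Since the ideals of the ring form a chain, $M_n$ contains the kernel. That is, $M_n$ contains every vector of even weight on each block.

If $\sigma\in G_n$ has fewer than $2^r$ fixed points, then each block contains a point moved by $\sigma$. So $M_n$ projects onto $\ff_2^{\mathrm{Fix}(\sigma)}$, and at least a proportion $2^{-2^r}$ of the lifts of $\sigma$ have no fixed point on $T_{n+1}$. By transitivity $X_n$ has mean $1$, so $\Pr(X_n\ge2^r)\le2^{-r}$. Therefore
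$$\theta_n-\theta_{n+1}\ \ge\ 2^{-2^r}(\theta_n-2^{-r})$$
for infinitely many $n$. It follows that $\lim\theta_n\le2^{-r}$, for every $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
For $d=2$, use Lemmas \ref{quadratic} and \ref{primes}. Let $d\ge3$, let $\varphi:=X^d+t_1X^{d-1}+\dots+t_d$ over $k=K(t)$, and let $F$ be the splitting field of $\varphi^2(X)-u$ over $k(u)$.

Let $v_1,\dots,v_{d-1}$ be the finite critical values of $\varphi$. The $2d-2$ values $v_i$ and $\varphi(v_i)$ are distinct, as one sees by specializing to $X^d-dX+c$ with $c$ transcendental. So the group of $\varphi(X)-u$ over $\overline k(u)$ is transitive and generated by transpositions, and equals $S_d$. Inertia at $u=\varphi(v_1)$ acts on the roots of $\varphi^2(X)-u$ as a single transposition, whose conjugates generate the base group. Hence the group of $\varphi^2(X)-u$ over $\overline k(u)$ is $W$. In particular, $F$ is regular over $k$ with group $W$.

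By Proposition \ref{family} and $(*)$ with $r=2$, almost all pairs $(f,a)\in\oo_K^{d+1}$ are locally full. Given $\varepsilon>0$, choose $\mathfrak n$ and a set of classes as in Definition \ref{density}. By averaging, there is a single $a\in\oo_K$ such that $(f,a)$ lies in these classes for a proportion at least $1-\varepsilon$ of the $f\bmod\mathfrak n$. The map $f\mapsto\tilde f:=f(X+a)-a$ permutes the monic polynomials of degree $d$, as well as their classes modulo $\mathfrak n$. Also, $(f,a)$ is locally full if and only if $(\tilde f,0)$ is. So $(f,0)$ is locally full for almost all $f$. This gives a), Proposition \ref{kernel} gives b), and Proposition \ref{fpp} with Lemma \ref{primes} gives c).
\end{proof}

\section{Concluding remarks}
Our argument does not prove the conjecture of Jones and Levy for every base point, since a given $a$ may fail to have certificates. Nor does it show that the Galois action is surjective onto the automorphism group of the tree. For $d\ge3$, Theorem \ref{random}b) reduces that question, for almost all $f$, to the quotients $M_n/(A_d)^{d^n}\le (C_2)^{d^n}$. The automorphism group of the tree is not topologically finitely generated, even after abelianization, so any finite set of decomposition groups lies in a proper closed normal subgroup of it. A proof of surjectivity would therefore need information beyond the finitely many primes which, for a given pair $(\varphi,a)$, enter the proof of the Main Theorem.

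\end{document}
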